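\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{palgorithm}[theorem]{Unitary SOV Approach}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title[Quantum Fourier transforms on symmetric groups]{The efficient computation of quantum Fourier transforms on symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Fourier transform, Schur transform, Bratteli diagram, path algebra, growth diagram}

\begin{abstract}
We construct quantum circuits for the Fourier transform on the symmetric group $S_n$ with $\tO(n^2)$ gates, depth $\tO(n)$ and $\tO(n)$ qubits. The best previous gate count was $\tO(n^{5/2})$. Separating variables in the path algebra of Young's lattice writes the transform as an $n\times n$ array of local orthogonal maps, and we show that a whole antidiagonal of this array can be applied with a nearly linear number of gates. The same bounds follow for the Schur transform on $n$ systems of any dimension.
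\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the number of gates that a quantum circuit needs in order to compute the Fourier transform on the symmetric group. Once normalized, the Fourier transform on a finite group $G$ is unitary, so it can be applied to a register of about $\log_2|G|$ qubits. For abelian groups this \emph{quantum Fourier transform} (QFT) is the central step in Shor's algorithms \cite{shor}. Among nonabelian groups $S_n$ has a special place, because its QFT is the main ingredient of the Schur transform in high dimension \cite{krovi,burchardt}. The Schur transform in turn underlies many procedures that act on several copies of a quantum state \cite{bch}.

The classical problem gives a benchmark. Clausen computed the Fourier transform on $S_n$ with $O(n^3)$ operations per group element \cite{clausen}, and Maslen lowered this to $O(n^2)$ \cite{maslen}. Maslen, Rockmore and Wolff developed the second algorithm into a \emph{separation of variables} (SOV) approach for semisimple algebras \cite{mrw}. Their key idea is that a generator which commutes with a large subalgebra changes only a short piece of a path in the Bratteli diagram. A Fourier transform can therefore be assembled by gluing small quivers, one at a time.

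Quantum circuits have not kept pace with this benchmark. Beals gave the first circuit of polynomial size \cite{beals}, and Moore, Rockmore and Russell extended the method to other subgroup chains \cite{mrr} (see also \cite{toolbox}). Kawano and Sekigawa made the construction for $S_n$ explicit \cite{ks}. Bruinsma, Grinko and Ozols recently revised their analysis to $\tO(n^{7/2})$ gates and depth $\tO(n^3)$ \cite{bgo}. The best gate count known to us is $\tO(n^{5/2})$, due to Rajakumar, Rathore and Zhou \cite{rrz}, who replace the inner loop of Beals's construction by $O(\sqrt n)$ rounds of amplitude amplification. This leaves the question of whether the quadratic count of the SOV approach has a quantum counterpart. We show that it does.

Throughout, $n\geq 2$ and $0<\epsilon<1/2$. The notation $\tO$ hides a fixed power of $\log(n/\epsilon)$, or of $\log(nd/\epsilon)$ when a dimension $d$ is present.

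\begin{theorem}\label{qftthm}
The QFT on $S_n$, in Young's orthogonal basis, can be computed to error $\epsilon$ by a circuit with $\tO(n^2)$ gates, depth $\tO(n)$ and $\tO(n)$ qubits.
\end{theorem}

\begin{theorem}\label{schurthm}
For every $d$, a Schur transform on $(\C^d)^{\otimes n}$, in Young's orthogonal basis and a Gel'fand-Tsetlin basis, can be computed to error $\epsilon$ by a circuit with $\tO(n^2)$ gates, depth $\tO(n)$ and $\tO(n)$ qubits.
\end{theorem}

The error bounds hold for every input state, and no quantum random access memory is assumed. For comparison with Theorem \ref{schurthm}, the two constructions of \cite{burchardt} were given with $\tO(n^4)$ and $\tO(\min(n^5,nd^4))$ gates. The first of them calls the QFT on $S_n$, and the second remains preferable when $d$ is small. We do not prove that the exponent $2$ is optimal.

The proof has two parts. The first is an exact factorization of the QFT into $n^2$ local orthogonal maps, arranged as in Fomin's growth diagrams \cite{fomin}. We claim no novelty for the local matrices. They are rescaled forms of the local factors in \cite{maslen,mrw}, and essentially the same matrices underlie the recursion of \cite{ks}. Their orthogonality is an instance of Ocneanu's biunitarity (see \cite{ek}), and their squared entries are a limiting case of the growth probabilities of Aigner and Frieden \cite{af}.

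The second part is the source of the new bounds. A local map depends on an entire partition and may have about $\sqrt n$ rows, and yet we must spend only polylogarithmically many gates on it. We show that orthogonality forces an inequality between its row and column weights, so that it can be applied with a few queries for the weights of intervals. We then show that the queries of all the maps on one antidiagonal can be answered together with $\tO(n)$ gates.

Section \ref{background} fixes the circuit model and recalls the representation theory that we use. Section \ref{sov} gives the factorization. Section \ref{complexity} turns it into a circuit and proves Theorems \ref{qftthm} and \ref{schurthm}, and Section \ref{further} lists some questions. Two technical lemmas are proved in the appendices.

\section{Background}\label{background}

\subsection{Quantum circuits}
Our circuits consist of one- and two-qubit gates, which may join any two qubits. Passing to a fixed universal gate set costs only a polylogarithmic factor, by the Solovay--Kitaev theorem.

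\begin{definition}
Let $U$ be an isometry defined on a subspace of the states of some register. A circuit $\widetilde U$ \textbf{computes $U$ to error $\epsilon$} if
$$\bigl\|\widetilde U(\psi\otimes\ket0)-(U\psi)\otimes\ket0\bigr\|\leq\epsilon$$
for every unit vector $\psi$ in that subspace. Here $\ket0$ denotes cleared workspace.
\end{definition}

Errors add when such circuits are composed. We use the following standard facts. Lists of $m$ records can be sorted, and their segmented prefix sums computed, by Boolean circuits whose size is $m$ times a polynomial in $\log m$ and the record length, and whose depth is such a polynomial \cite{batcher,lf}. Arithmetic and elementary functions to $b$ bits need circuits of size $b^{O(1)}$. Finally, a Boolean circuit of size $s$ and depth $t$ for $f$ gives a reversible circuit for $\ket{u,v}\mapsto\ket{u,v\oplus f(u)}$ that clears its workspace exactly, with $O(s)$ gates and qubits and depth $O(t\log s)$ \cite{bennett}.

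\subsection{Bratteli diagrams and Gel'fand-Tsetlin bases}
The Bratteli diagram of the chain $\C[S_n]>\C[S_{n-1}]>\cdots>\C[S_0]$ is Young's lattice. Its vertices at level $m$ are the partitions of $m$, and an arrow adds one box. A \textbf{path} starts at the empty partition, and $d_\lambda$ denotes the number of paths ending at $\lambda$.

The box in row $i$ and column $j$ has \textbf{content} $j-i$. We write $c(\delta/\beta)$ for the content of the box added by an arrow $\beta\to\delta$. The boxes that can be added to a partition have distinct contents, so a path is determined by its sequence of contents. A partition is determined by the multiset of its contents.

The irreducible representation $\rho_\lambda$ acts on a space $V_\lambda$ with an orthonormal basis indexed by the paths ending at $\lambda$, and this basis is adapted to the chain. In \textbf{Young's orthogonal form} (see \cite{ov}) the transposition $s_j=(j\;\,j+1)$ changes only the vertex at level $j$. If a path passes through $\alpha\to\beta\to\delta$ with $|\beta|=j$, then the matrix entry that replaces $\beta$ by $\gamma$ is
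\begin{equation}\label{young}
w(\alpha,\beta,\gamma,\delta)=
\begin{cases}1/r&\text{if }\gamma=\beta,\\ \sqrt{1-r^{-2}}&\text{if }\gamma\neq\beta,\end{cases}
\qquad r=c(\delta/\beta)-c(\beta/\alpha).
\end{equation}

\begin{definition}
The \textbf{quantum Fourier transform on $S_n$} is the unitary map
$$F_n\ket g=\sum_{\lambda\vdash n}\ \sum_{P,Q}\sqrt{\frac{d_\lambda}{n!}}\;\rho_\lambda(g)_{PQ}\,\ket{P}\ket{Q},$$
where $P$ and $Q$ run over the paths ending at $\lambda$.
\end{definition}

Thus $F_n$ rewrites a group element in the path algebra. We store $g$ as the list $g(1),\dots,g(n)$, and a path as its list of contents. The $m$th box of content $c$ lies in row $m+\max(0,-c)$, so one can pass between contents and row numbers, or compute $\lambda$, with $\tO(n)$ further gates.

\subsection{Transition weights}
For $\beta\vdash m$, let $X_\beta$ and $Y_\beta$ be the sets of contents of the addable and the removable boxes. They are disjoint, and $|X_\beta|=|Y_\beta|+1$. For $x\in X_\beta$ and $y\in Y_\beta$ put
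$$p_\beta(x)=\frac{d_{\beta+x}}{(m+1)\,d_\beta},\qquad q_\beta(y)=\frac{m\,d_{\beta-y}}{d_\beta},$$
where $\beta+x$ and $\beta-y$ are obtained by adding and removing the corresponding box. Extend both functions by zero to all integers. We use the following consequences of the hook length formula, due to Kerov \cite{kerov1,kerov2}.

\begin{lemma}[Kerov]\label{kerov}
The rational function
\begin{equation}\label{product}
G_\beta(z)=\frac{\prod_{y\in Y_\beta}(z-y)}{\prod_{x\in X_\beta}(z-x)}
=\frac1z\prod_{\square\in\beta}\frac{(z-c(\square))^2}{(z-c(\square))^2-1}
\end{equation}
satisfies
\begin{equation}\label{fractions}
G_\beta(z)=\sum_x\frac{p_\beta(x)}{z-x},\qquad z-\frac1{G_\beta(z)}=\sum_y\frac{q_\beta(y)}{z-y}.
\end{equation}
\end{lemma}

For a set $I$ of integers we write $p_\beta(I)$ and $q_\beta(I)$ for its total weights. The branching rule shows that $p_\beta$ has total weight $1$ and that $q_\beta$ has total weight $m$. It also gives $d_{\beta+x}\geq d_\beta$ and $d_\beta\leq m\,d_{\beta-y}$. Hence, when $m<n$,
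\begin{equation}\label{range}
\text{every nonzero weight $p_\beta(I)$ or $q_\beta(I)$ lies in $[1/n,\,n]$.}
\end{equation}

\section{The Separation of Variables Approach}\label{sov}

In \cite{maslen,mrw} the step from $S_{k-1}$ to $S_k$ is computed on a ladder-shaped quiver, with one square for each factor of a coset representative. A quantum circuit needs each square to act unitarily. This is achieved by distributing the normalizing factor of $F_n$ among the squares.

\begin{definition}
The \textbf{cell matrix} $K_\beta$ has rows indexed by $X_\beta$, columns indexed by $Y_\beta\cup\{*\}$, and entries
$$K_\beta(x,*)=\sqrt{p_\beta(x)},\qquad K_\beta(x,y)=\frac{\sqrt{p_\beta(x)\,q_\beta(y)}}{x-y}.$$
\end{definition}

\begin{lemma}\label{local}
\begin{itemize}
\item[]
\item[(1)] The matrix $K_\beta$ is orthogonal.
\item[(2)] Let $\alpha\to\beta\to\delta$ and $\alpha\to\gamma\to\delta$, with $|\beta|=j$. Put $x=c(\delta/\beta)$ and $y=c(\beta/\alpha)$. Then
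$$\sqrt{\frac{j\,d_\alpha d_\delta}{(j+1)\,d_\beta d_\gamma}}\;w(\alpha,\beta,\gamma,\delta)=
\begin{cases}K_\beta(x,y)&\text{if }\gamma=\beta,\\ 1&\text{if }\gamma\neq\beta.\end{cases}$$
\end{itemize}
\end{lemma}

\begin{proof}
The matrix is square, and $\sum_xp_\beta(x)=1$. For $y\in Y_\beta$, equation \eqref{fractions} gives
$$\sum_x\frac{p_\beta(x)}{x-y}=-G_\beta(y)=0,\qquad \sum_x\frac{p_\beta(x)}{(x-y)^2}=-G_\beta'(y)=\frac1{q_\beta(y)}.$$
Subtracting the first identity for two distinct $y,y'\in Y_\beta$ gives
$$\sum_x \frac{p_\beta(x)}{(x-y)(x-y')}=0.$$
So the columns are orthonormal, which proves (1).

If $\gamma=\beta$, then (2) is immediate from the definitions. Otherwise $\gamma=\alpha+x$, and the fraction under the square root is $p_\beta(x)/p_\alpha(x)$. This is a ratio of residues at $x$. By \eqref{product} it equals $r^2/(r^2-1)$ with $r=x-y$, and \eqref{young} completes the proof.
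\end{proof}

We now stack the $n$ ladders into a grid with vertices $(k,j)$, $0\leq k,j\leq n$. We use registers $R_1,\dots,R_n$ and $C_1,\dots,C_n$, each holding an integer or one of $n$ symbols $*_1,\dots,*_n$. An edge from $(k-1,j)$ to $(k,j)$ \textbf{belongs to} $R_k$, and an edge from $(k,j-1)$ to $(k,j)$ belongs to $C_j$.

\begin{definition}\label{filling}
A \textbf{filling} for $g\in S_n$ assigns to each vertex $(k,j)$ a partition $\lambda(k,j)$ of size $\#\{k'\leq k: g(k')\leq j\}$, increasing under inclusion in each coordinate. Along an edge at most one box is added. The \textbf{label} of the edge is the content of that box. If no box is added, the label is $*_{g(k)}$ for an edge of $R_k$ and $*_j$ for an edge of $C_j$.
\end{definition}

For $1\leq k,j\leq n$, the \textbf{cell} $(k,j)$ is the square
$$\begin{array}{ccc}
\gamma=\lambda(k,j-1)&\longrightarrow&\delta=\lambda(k,j)\\
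\uparrow&&\uparrow\\
\alpha=\lambda(k-1,j-1)&\longrightarrow&\beta=\lambda(k-1,j).
\end{array}$$
Call it \textbf{active} if the two edges leaving $\alpha$ have the same label. We have $|\delta|=|\beta|+|\gamma|-|\alpha|$ unless $g(k)=j$, in which case $|\delta|$ is one larger. This leaves two possibilities.

If the cell is inactive, then $\delta=\beta\cup\gamma$, and opposite edges have equal labels. We give such a cell weight $1$.

If the cell is active, then $\beta=\gamma$. The common label $y$ is either $*_j$ (exactly when $g(k)=j$) or an element of $Y_\beta$. The partition $\delta$ can be any $\beta+x$ with $x\in X_\beta$, and both edges entering $\delta$ then have label $x$. We give the cell weight $K_\beta(x,y)$, reading $*_j$ as $*$.

\begin{palgorithm}\label{approach}
\begin{itemize}
\item[]
\item[I.] Begin with $R_k=*_{g(k)}$ and $C_j=*_j$ for all $k$ and $j$.
\item[II.] Visit the cells in any order in which $(k,j)$ comes after $(k-1,j)$ and $(k,j-1)$. If $R_k\neq C_j$, do nothing. If $R_k=C_j=y$, apply
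$$\ket{y,y}\longmapsto\sum_x K_\beta(x,y)\ket{x,x}$$
to these two registers. Here the contents of $\beta$ are the integers in $C_1,\dots,C_{j-1}$ with the integers in $R_{k+1},\dots,R_n$ removed, counted with multiplicity.
\item[III.] Read $P$ from $C_1,\dots,C_n$ and $Q$ from $R_1,\dots,R_n$.
\end{itemize}
\end{palgorithm}

\begin{example}
Let $n=2$. For both permutations only the cell $(2,2)$ creates a superposition, and there $\beta=(1)$. Its input is $*_2$ for the identity and $0$ for the transposition. The amplitudes of $x=1$ and $x=-1$ are $(1,1)/\sqrt2$ in the first case and $(1,-1)/\sqrt2$ in the second.
\end{example}

\begin{theorem}\label{factorization}
The procedure in \ref{approach} is well defined and produces $F_n\ket g$, whichever order is chosen.
\end{theorem}

\begin{proof}
At any time the visited cells are separated from the others by a lattice path from $(n,0)$ to $(0,n)$, which we call the \textbf{frontier}. It has one edge for each register. We claim that the state is the sum, over all fillings of the visited region, of the product of the cell weights times the basis state that records the frontier labels.

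This holds initially. When the cell $(k,j)$ is visited, the part of the frontier from $(n,0)$ to $(k,j-1)$ consists of the edges of $C_1,\dots,C_{j-1}$, which add boxes, and those of $R_{k+1},\dots,R_n$, which remove them. So the partition in Step II is $\lambda(k,j-1)$, and Step II extends each filling in all possible ways with the correct weights. This proves the claim. In particular, the final state does not depend on the order.

We may therefore work row by row. Let $g_k\in S_k$ be the permutation whose values are in the same relative order as $g(1),\dots,g(k)$. We show by induction that after $k$ rows the state is $F_k\ket{g_k}$. Here $Q$ is stored in $R_1,\dots,R_k$, $P$ is stored in the $C_j$ with $j\in\{g(1),\dots,g(k)\}$, and all other registers keep their symbols.

Put $i=g_k(k)$, so that $g_k=hg_{k-1}$ with $h=s_is_{i+1}\cdots s_{k-1}$. Suppose that the column registers hold the path $P^-=(\mu_0,\dots,\mu_{k-1})$ before row $k$, and write $\mu=\mu_{k-1}$. Nothing happens in this row before column $g(k)$. There a box is added to $\mu_{i-1}$, and afterwards only the columns that hold integers matter.

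The result is a path $P=(\lambda_0,\dots,\lambda_k)$ with $\lambda_j=\mu_j$ for $j<i$. Its endpoint $\lambda=\lambda_k$ contains $\mu$, and $R_k$ is left holding $c(\lambda/\mu)$. By Lemma \ref{local}(2) the amplitude is
$$\sqrt{\frac{d_{\lambda_i}}{i\,d_{\mu_{i-1}}}}\;\prod_{j=i}^{k-1}\sqrt{\frac{j\,d_{\mu_{j-1}}d_{\lambda_{j+1}}}{(j+1)\,d_{\mu_j}d_{\lambda_j}}}\;w(\mu_{j-1},\mu_j,\lambda_j,\lambda_{j+1}).$$
The square roots telescope to $\sqrt{d_\lambda/(k\,d_\mu)}$. Each $s_j$ changes only level $j$, so the product of the factors $w$ is the entry of $\rho_\lambda(h)$ in row $P$ and column $(P^-,\lambda)$, and all other entries of that column vanish.

Now fix a path $Q^-$ ending at $\mu$, multiply by $\sqrt{d_\mu/(k-1)!}\,\rho_\mu(g_{k-1})_{P^-Q^-}$, and sum over $P^-$. Since the basis is adapted, we obtain $\sqrt{d_\lambda/k!}\,\rho_\lambda(hg_{k-1})_{PQ}$ with $Q=(Q^-,\lambda)$. This completes the induction.
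\end{proof}

\section{The complexity of the quantum Fourier and Schur transforms}\label{complexity}

We first treat a single cell, assuming that weights of intervals are available. We then supply these weights for many cells at once, and finally pass to the Schur transform.

\subsection{A single cell}
A \textbf{dyadic interval} is a set of integers of the form $\{a2^s,\dots,(a+1)2^s-1\}$. Fix $\beta$ with $|\beta|<n$ and drop it from the notation. When the denominators are nonzero, define unit vectors
$$\ket{p_I}=\sum_{x\in I}\sqrt{\frac{p(x)}{p(I)}}\,\ket x,\qquad \ket{q_J}=\sum_{y\in J}\sqrt{\frac{q(y)}{q(J)}}\,\ket y.$$
The weights $p$ and $q$ can each vary by a factor polynomial in $n$. The next lemma shows that they cannot both be large in the same place.

\begin{lemma}\label{twoweight}
If $J$ is a dyadic interval of length $2^s$ and $I=J+D2^s$ with $D\in\{\pm1,\pm2\}$, then $\sqrt{p(I)q(J)}\leq3\cdot2^s$.
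\end{lemma}

\begin{proof}
Assume that both weights are nonzero. On $I\times J$ the difference $x-y$ has constant sign and absolute value less than $3\cdot2^s$. Since $K$ is orthogonal,
$$1\geq\bigl|\langle p_I|K\ket{q_J}\bigr|=\frac1{\sqrt{p(I)q(J)}}\sum_{x\in I,\ y\in J}\frac{p(x)q(y)}{|x-y|}\geq\frac{\sqrt{p(I)q(J)}}{3\cdot2^s}.\qedhere$$
\end{proof}

The construction below splits $K$ by distance from the diagonal. Hierarchical splittings of this kind were used for quantum circuits in \cite{nkl}. Lemma \ref{twoweight} is what controls the normalization here.

\begin{lemma}\label{cell}
Let $0<\eta<1/2$. Suppose that a reversible subroutine returns $p(I)$ and $q(I)$, to within a sufficiently high fixed power of $\eta/n$, for any dyadic interval $I\subseteq[-8n,8n]$. Then a circuit that does not otherwise depend on $\beta$ computes $K$ to error $\eta$ with $\log^{O(1)}(n/\eta)$ gates and calls.
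\end{lemma}

\begin{proof}
We first describe the circuit with exact weights and exact rotations. Extend $K$ by zero to all values of a register. Put $S=\lceil\log_2 2n\rceil$, so that any two contents differ by less than $2^S$.

\emph{Preparing states.} We prepare $\ket{p_I}$ one bit at a time, as in \cite{gr}. At each node of the binary tree below $I$, we obtain the weights of the two halves, rotate the next bit accordingly, and erase the weights. At a node of weight zero we do not rotate. This takes $O(\log n)$ calls. The same method prepares $\ket{q_J}$, and also $\ket p=\sum_x\sqrt{p(x)}\ket x$, whose support lies in two dyadic intervals of length $2^S$.

\emph{Splitting the matrix.} Let $\tau=(s,D)$ with $0\leq s<S$ and $D\in\{\pm1,\pm2\}$. For an integer $y$, let $J$ be the dyadic interval of length $2^s$ that contains it, and let $I=J+D2^s$. Define
$$\theta_\tau(x,y)=\frac{\sqrt{p(I)q(J)}}{x-y}\qquad\text{if $|x|,|y|<n$, $x\in I$ and $2^s\leq|x-y|<2^{s+1}$,}$$
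and $\theta_\tau(x,y)=0$ for all other register values. By Lemma \ref{twoweight}, $|\theta_\tau|\leq3$. Put $K_\tau(x,y)=\langle x|p_I\rangle\,\theta_\tau(x,y)\,\langle q_J|y\rangle$, which is zero if either weight vanishes.

Any two distinct contents satisfy the displayed conditions for exactly one $\tau$. Hence $K=\sum_\tau K_\tau$, once we include one more term $K_*=\ket p\langle *|$. Adding zero terms, we may assume that the number $M=O(\log n)$ of terms is a power of two.

\emph{One term.} Put $\ell=3M$, $\phi=\pi/(4\ell+2)$ and $\xi=M\sin\phi<1/3$. Adjoin a second register and a flag qubit, both zero. Let $U_\tau$ consist of the following steps.
\begin{itemize}
\item[(a)] Controlled on the value $y$ of the first register, prepare $\ket{p_I}$ in the second.
\item[(b)] Controlled on both values $y$ and $x$, rotate the flag so that its amplitude on $\ket0$ is $\xi\,\theta_\tau(x,y)$.
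\item[(c)] Swap the two registers.
\item[(d)] Controlled on the new value $x$ of the first register, apply to the second the inverse of the preparation of $\ket{q_J}$. Here $J+D2^s$ is the dyadic interval containing $x$.
\end{itemize}
Steps (a) and (d) do nothing unless the control is an integer of absolute value less than $n$. Then $\langle x,0,0|U_\tau\ket{y,0,0}=\xi K_\tau(x,y)$ for all $x$ and $y$. For the term $K_*$ we use $\ket p$ and $\ket *$ in place of $\ket{p_I}$ and $\ket{q_J}$, whatever the control, and we take $\theta_*(x,y)$ to be $1$ if $y=*$ and $0$ otherwise.

\emph{All terms.} Prepare a uniform superposition over $\tau$, apply $U_\tau$, and undo the preparation. Call this unitary $U$, and let $\Pi$ be the projection onto the states whose auxiliary registers are all zero. On the range of $\Pi$ we have $\Pi U\Pi=(\sin\phi)K$.

We finish with oblivious amplitude amplification \cite{bccks}, recalling the argument because $K$ is now only a partial isometry. Let $\psi$ be a unit vector supported on $Y_\beta\cup\{*\}$, with zero auxiliary registers, and let $\chi=K\psi$. Since $K^{T}\chi=\psi$, there are unit vectors $\chi',\psi'\in\ker\Pi$ with
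$$U\psi=\sin\phi\,\chi+\cos\phi\,\chi',\qquad U^*\chi=\sin\phi\,\psi+\cos\phi\,\psi'.$$
It follows that $U\psi'=\cos\phi\,\chi-\sin\phi\,\chi'$. With $Z=2\Pi-1$, the operator $-UZU^*Z$ therefore rotates the plane of $\chi'$ and $\chi$ through the angle $2\phi$, from $\chi'$ towards $\chi$. As $(2\ell+1)\phi=\pi/2$, we get
$$(-UZU^*Z)^\ell\,U\psi=K\psi.$$

\emph{Precision.} The circuit has $\log^{O(1)}n$ controlled rotations, and each angle is determined by at most two weights and the control values. By \eqref{range}, the approximate weights reveal exactly which weights vanish, and they give the others to small relative error. The square root and the arccosine are H\"older continuous, so each angle can be computed to within $\eta/\log^{O(1)}n$. Each rotation computes its angle, uses it, and erases it exactly. The errors thus add up to at most $\eta$.
\end{proof}

\subsection{Fourier transforms on $S_n$}
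The partitions met along a frontier differ from one another by single boxes, so they have a short common description. A \textbf{signed list} is a sequence of pairs $(\sigma_a,c_a)$, $1\leq a\leq2n$, with $\sigma_a\in\{-1,0,1\}$ and integers $|c_a|<n$. It \textbf{describes $\beta$ at position $a$} if, for each integer $c$, the number of boxes of $\beta$ with content $c$ is the sum of the $\sigma_b$ with $b<a$ and $c_b=c$.

\begin{lemma}\label{batch}
For $0<\eta<1/2$ there is a Boolean circuit of size $n\log^{O(1)}(n/\eta)$ and depth $\log^{O(1)}(n/\eta)$ with the following property. Its input is a signed list and, for each position $a$, a dyadic interval $I_a\subseteq[-8n,8n]$. Whenever the list describes at $a$ a partition $\beta$ with $|\beta|<n$, the $a$th output gives $p_\beta(I_a)$ and $q_\beta(I_a)$ to within $\eta$, and this output depends only on $\beta$ and $I_a$.
\end{lemma}

The proof is in Appendix \ref{appweights}.

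\begin{theorem}[cf. Theorem \ref{qftthm}]\label{qft}
The map $F_n$ can be computed to error $\epsilon$ in $2n-1$ layers, each with $\tO(n)$ gates and depth $\tO(1)$, using $\tO(n)$ qubits.
\end{theorem}

\begin{proof}
We follow the procedure in \ref{approach}, letting layer $t$ consist of the cells with $k+j=t$, for $2\leq t\leq2n$. These cells act on disjoint pairs of registers, and each pair occupies two consecutive edges of the frontier. A layer is carried out as follows.
\begin{itemize}
\item[I.] For each of its cells, compute a bit recording whether the cell is active. Then write a signed list with one entry for each frontier edge, in order from $(n,0)$ to $(0,n)$. An integer $c$ gives the entry $(1,c)$ in a register $C_j$ and the entry $(-1,c)$ in a register $R_k$. Symbols, and both registers of every active cell, give the entry $(0,0)$.
\item[II.] In each active cell $(k,j)$, clear $C_j$ using the equal value in $R_k$. Apply the circuit of Lemma \ref{cell} to $R_k$ with $\eta=\epsilon/n^2$, reading $*_j$ as $*$. Then copy $R_k$ to $C_j$.
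\item[III.] Erase the list and the bits by reversing Step I.
\end{itemize}

The two omitted entries of an active cell would have cancelled. So the list describes $\lambda(k,j-1)$, which has fewer than $n$ boxes, at the first edge of the cell $(k,j)$.

The circuits in Step II are identical, and we run them in lockstep, each with its own workspace and each controlled by its bit. Their simultaneous calls are answered by one use of the reversible form of Lemma \ref{batch}. Each cell then sees exactly the subroutine required by Lemma \ref{cell}, regardless of what the other cells ask. There are $\tO(1)$ rounds of calls, so the layer has $\tO(n)$ gates and depth $\tO(1)$.

It remains to check Step III and the error. If the matrices $K_\beta$ are applied exactly, then active cells still have equal registers after Step II, and no other register has changed. Step I would therefore produce the same list and bits as before, and Step III erases them. For the same reason, the partition attached to one cell is unaffected by the other cells of the layer, so the layer agrees with Step II of \ref{approach}.

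For a fixed list and fixed bits, the actual Step II is a tensor product of cell circuits, each with error at most $\eta$. Different lists and bits label orthogonal subspaces that Step II preserves, so the resulting bound holds for superpositions as well. Summing over the $n^2$ cells gives total error at most $\epsilon$, and Theorem \ref{factorization} identifies the result as $F_n$. The workspace is reused from one layer to the next.
\end{proof}

\subsection{Background: The Schur transform}
The group $S_n$ acts on $(\C^d)^{\otimes n}$ by permuting the factors, and $U(d)$ acts diagonally. By Schur--Weyl duality,
$$(\C^d)^{\otimes n}\cong\bigoplus_\lambda V_\lambda\otimes W_\lambda,$$
where $\lambda\vdash n$ has at most $d$ rows and $W_\lambda$ is the irreducible representation of $U(d)$ with highest weight $\lambda$. A \textbf{Schur transform} is a unitary map realizing this isomorphism.

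A Gel'fand-Tsetlin basis of $W_\lambda$ is indexed by the semistandard tableaux $T$ of shape $\lambda$ with entries at most $d$. The vector $\ket T$ is characterized up to a phase by the following property: for each $e\leq d$, it lies in the $U(e)$-isotypic component whose type is the shape formed by the entries of $T$ that are at most $e$.

We store $T$ as the sorted word $a=(a_1\leq\dots\leq a_n)$ of its entries, together with the contents of its boxes, listed by increasing entry and then by increasing content. A \textbf{block} of $a$ is a maximal interval of positions carrying one letter, and $S_a\leq S_n$ is the subgroup preserving each block. The following lemma is proved in Appendix \ref{appyoung}.

\begin{lemma}\label{invariants}
The $S_a$-invariant subspace of $V_\lambda$ has a real orthonormal basis $\{u_T\}$, indexed by the semistandard tableaux of shape $\lambda$ with sorted word $a$. The vector $u_T$ is supported on paths that pass through the shapes formed by the entries at most $e$, for every $e$. The map $\ket T\mapsto\ket a\otimes u_T$ can be computed to error $\epsilon$ with $\tO(n^2)$ gates, depth $\tO(n)$ and $\tO(n)$ qubits.
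\end{lemma}

\subsection{Schur transforms}
We reduce the Schur transform to the QFT along the lines of Krovi \cite{krovi}, as corrected in \cite{burchardt}. We give the details because every step must meet our bounds.

\begin{theorem}[cf. Theorem \ref{schurthm}]
A Schur transform with outputs $\ket P\ket T$, where $P$ indexes Young's orthogonal basis and $T$ indexes a Gel'fand-Tsetlin basis, can be computed to error $\epsilon$ with $\tO(n^2)$ gates, depth $\tO(n)$ and $\tO(n)$ qubits.
\end{theorem}

\begin{proof}
Let $v\in\{1,\dots,d\}^n$ be a word, and let $a$ be its sorted form. The permutations $g$ with $v_{g(i)}=a_i$ for all $i$ form a coset $g_0S_a$, where we take $g_0$ to be increasing on each block. We first compute
\begin{equation}\label{embed}
\ket v\longmapsto\ket a\otimes\frac1{\sqrt{|S_a|}}\sum_{g\in g_0S_a}\ket g.
\end{equation}
A stable sort computes $a$ and $g_0$, and a second sort recovers $v$ from them, so $v$ can be erased.

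Next, for $i=1,\dots,n$, prepare a uniform superposition over the positions $b\leq i$ in the block of $i$, and exchange entries $b$ and $i$ of the permutation. Then erase $b$, which is now the position of the largest entry among those positions. This produces each element of the coset once, with equal amplitudes. Each of the $n$ steps has $\tO(n)$ gates and depth $\tO(1)$.

Now apply $F_n$ by Theorem \ref{qft}. The state in \eqref{embed} is invariant under right multiplication by $S_a$, so the register $Q$ then lies in the span of the $u_T$. Apply the inverse of the map in Lemma \ref{invariants} to $a$ and $Q$. Allowing error $\epsilon/3$ at each of the three stages gives the stated bounds.

The exact composite is an isometry into the span of the vectors $\ket P\ket T$, and it is onto by a count of dimensions. Permuting the letters of $v$ multiplies $g$ on the left, and so acts by $\rho_\lambda$ on $P$ alone. By Schur--Weyl duality, $U(d)$ then acts on $T$ alone, as $W_\lambda$.

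Finally, suppose that $v$ has $m$ letters that are at most $e$. The projection onto the $U(e)$-isotypic component of type $\kappa$ acts on $\ket v$ as the central idempotent $z_\kappa\in\C[S_m]$, applied to the positions $g(1),\dots,g(m)$ of those letters. (It acts as zero unless $\kappa\vdash m$.) Under \eqref{embed} this becomes right multiplication by $z_\kappa$, and under $F_n$ it becomes the projection onto the paths $Q$ that pass through $\kappa$. The support property in Lemma \ref{invariants} shows that the $\ket T$ form a Gel'fand-Tsetlin basis.
\end{proof}

\section{Further Directions}\label{further}

We have brought the gate count of the QFT on $S_n$ down to the number of cells in the SOV factorization, up to logarithmic factors. We made no attempt to optimize those factors, and the circuits as described are unlikely to be economical for small $n$.

The main remaining question is whether a subquadratic circuit exists. Our circuit visits every cell, although only the active cells do anything. In the classical Robinson--Schensted correspondence the active cells are the insertions and bumps, and a typical permutation has only $O(n^{3/2})$ of them. To exploit this, a circuit would have to skip inactive cells without leaving a record of where it stopped. It would also need a separate treatment of shapes with long rows or columns, for which a constant fraction of the cells can be active. It is likewise natural to ask whether sublinear depth is possible.

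Lemma \ref{twoweight} uses only that $K$ is an orthogonal matrix of Cauchy type. Matrices of this type also occur in the Clebsch--Gordan transform of $U(d)$ \cite{bch}, so the method may improve the Schur transform for small $d$ as well.

\appendix

\section{Evaluation of the Transition Weights}\label{appweights}

\begin{proof}[Proof of Lemma \ref{batch}]
We reduce weights to values of $G_\beta$, values to moments, and moments to sorting. The second step is a multipole expansion \cite{greengard}. Serving many quantum memory requests by one sorting network is an idea of \cite{distributed}.

\emph{From weights to values.} For a half-integer $t$, put
$$\Sigma_p(t)=\sum_xp_\beta(x)\sgn(t-x),$$
and define $\Sigma_q(t)$ in the same way. The weight of an interval is half the difference of two such sums, with $|t|\leq9n$.

Let $0<h\leq1$ and $u_l=e^{lh}$. For real $v\neq0$, Poisson summation gives
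$$\frac{2h}\pi\sum_{l\in\mathbb Z}\frac{v\,u_l}{v^2+u_l^2}=\sgn(v)\,\frac h\pi\sum_{l\in\mathbb Z}\sech(lh-\log|v|)=\sgn(v)\bigl(1+O(e^{-\pi^2/h})\bigr).$$
If $1/2\leq|v|\leq10n$, the terms with $|l|>h^{-2}$ contribute $O(ne^{-1/h})$. Take $1/h$ to be a sufficiently large constant multiple of $\log(n/\eta)$. By \eqref{fractions},
$$\Bigl|\Sigma_p(t)-\frac{2h}\pi\sum_{|l|\leq h^{-2}}u_l\operatorname{Re}G_\beta(t+\mathrm{i}u_l)\Bigr|\leq\frac\eta2.$$
The same estimate holds for $\Sigma_q$, with $z-1/G_\beta(z)$ in place of $G_\beta(z)$, since $q_\beta$ has total weight less than $n$.

At these points $|G_\beta(z)|\leq2$ and $|1/G_\beta(z)|\leq|z|+2n$, and $u_l\leq(n/\eta)^{O(1)}$. It therefore suffices to compute a logarithm of $G_\beta(z)$ to within $(\eta/n)^{O(1)}$ at $O(\log^2(n/\eta))$ points $z$ with real part $t$.

\emph{From values to moments.} Write $G_\beta(z)=\prod_c(z-c)^{\nu(c)}$, so that $\sum_c|\nu(c)|\leq2n$. Call a dyadic interval $B$ \emph{admissible} if it is a single point or has distance at least $2|B|$ from $t$. The maximal admissible intervals partition the integers. The parent of such an interval $B$ has distance less than $4|B|$ from $t$, so there are $O(1)$ of each length. Only $O(\log n)$ of them meet $[-n,n]$, and these have length $O(n)$.

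For each of these intervals $B$, let $b$ be its least element and put
$$M_r(B)=\sum_{c\in B}\nu(c)(c-b)^r.$$
For $c\in B$ we have $|c-b|\leq|z-b|/2$. Hence, modulo $2\pi\mathrm{i}$,
$$\log G_\beta(z)=\sum_B\Bigl(M_0(B)\log(z-b)-\sum_{r\geq1}\frac{M_r(B)}{r(z-b)^r}\Bigr).$$
Discarding the terms with $r>r_0$ changes the sum by at most $2n\cdot2^{-r_0}$. We take $r_0=O(\log(n/\eta))$. The moments are integers with $O(r_0\log n)$ bits. Given them, each position finishes its own computation with $\log^{O(1)}(n/\eta)$ gates.

\emph{Computing the moments.} Replace the list entry $(\sigma_a,c_a)$ by three points at position $a$, located at $c_a$, $c_a-1$ and $c_a+1$, with masses $2\sigma_a$, $-\sigma_a$ and $-\sigma_a$. Add one point at position $0$, located at $0$, with mass $-1$. By \eqref{product}, if the list describes $\beta$ at $a$, then $\nu(c)$ is the total mass of the points that are located at $c$ and have position less than $a$.

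Fix $s$, and suppose that each position $a$ asks for the moments of one dyadic interval of length $2^s$. Make a record for each point and for each request.
\begin{itemize}
\item A point of mass $m$ located at $c$ carries the vector $\bigl(m(c-b)^r\bigr)_{0\leq r\leq r_0}$, where $b$ is the least element of its dyadic interval of length $2^s$.
\item A request carries the zero vector and is given position $a-1/2$.
\end{itemize}
Sort these $O(n)$ records by interval and then by position, and take prefix sums within each interval. Every request now holds its moments exactly, and a second sort returns it to its owner.

Each position has $O(1)$ requests of each length, so $O(\log n)$ such passes suffice. This gives the stated size and depth. Since the moments are exact, the output at $a$ depends only on $\beta$ and $I_a$.
\end{proof}

\section{Young Subgroup Combinatorial Lemmas}\label{appyoung}

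The boxes of a semistandard tableau that carry a given letter form a \emph{horizontal strip}, meaning that no two lie in the same column. Their contents are distinct, and two contents differ by $1$ exactly when the boxes are neighbors in a row. The rows of the strip are thus the maximal runs of consecutive contents. For an ordering $c_1,\dots,c_m$ of these contents, put
$$A(c_1,\dots,c_m)=\frac1{m!}\prod_{i<j}\Bigl(1+\frac1{c_j-c_i}\Bigr).$$
This number is positive if every row is taken from left to right, and it is zero otherwise.

\begin{lemma}\label{strip}
The function $A$ is a probability distribution on orderings. It is sampled by choosing the last content and then ordering the others recursively. The last content is the right end $f$ of a run $[e,f]$, chosen with probability
\begin{equation}\label{last}
\frac{f-e+1}m\prod_{[e',f']\neq[e,f]}\frac{f-e'+1}{f-f'},
\end{equation}
where the product is over the other runs.
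\end{lemma}

\begin{proof}
The function $\prod_i\bigl(1+1/(z-c_i)\bigr)$ is $1+m/z+O(z^{-2})$ at infinity, so its residues sum to $m$. The numbers
$$\frac1m\prod_{i\neq j}\Bigl(1+\frac1{c_j-c_i}\Bigr),\qquad 1\leq j\leq m,$$
therefore sum to $1$. They vanish unless $c_j$ ends a run, and in that case the product telescopes along each run to give \eqref{last}. Finally, $A(c_1,\dots,c_m)$ is the number for $j=m$ times $A(c_1,\dots,c_{m-1})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{invariants}]
Consider the paths that add the strips of $T$ in order of their letters. Let $u_T$ be the vector whose coefficient at such a path is the product, over the strips, of $\sqrt A$. By Lemma \ref{strip} it is a unit vector, and vectors for different $T$ have disjoint supports.

Let $i$ and $i+1$ lie in one block, and let $r$ be the $(i+1)$st content minus the $i$th along a path in the support. Then $r\neq-1$. If $r=1$, then $s_i$ fixes the path. If $|r|\geq2$, then $s_i$ mixes it with the path in which the two boxes are exchanged. The two coefficients are proportional to $\sqrt{1+1/r}$ and $\sqrt{1-1/r}$, and by \eqref{young} this combination is fixed by $s_i$. So $u_T$ is invariant under $S_a$. By Young's rule the dimension of the invariant subspace is the number of tableaux $T$, so the $u_T$ form a basis.

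To prepare $u_T$ from $\ket T$, take $i=n,n-1,\dots,1$ in turn. The positions up to $i$ in the block of $i$ hold, in increasing order, the contents of the part of a strip that has not yet been ordered. Prepare a superposition over its runs with amplitudes the square roots of \eqref{last}. Move the right end of the chosen run to position $i$, keeping the other contents sorted. Then erase the choice, which can be recomputed from the content now at position $i$.

The runs end in distinct removable boxes of a partition of $i$, so there are at most $\sqrt{2n}$ of them. After sorting has collected the runs, all the numbers \eqref{last} can be computed to small relative error with $O(n)$ arithmetic operations, arranged in balanced trees. The superposition is then prepared bit by bit with $O(\log n)$ rotations, as in Lemma \ref{cell}. Each of the $n$ steps thus has $\tO(n)$ gates and depth $\tO(1)$, for error $\epsilon/n$.
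\end{proof}

\begin{thebibliography}{99}

\bibitem{af} F. Aigner and G. Frieden. $q$RS$t$: a probabilistic Robinson--Schensted correspondence for Macdonald polynomials. \emph{Int. Math. Res. Not.}, 2022.

\bibitem{bch} D. Bacon, I. Chuang, and A. Harrow. Efficient quantum circuits for Schur and Clebsch--Gordan transforms. \emph{Phys. Rev. Lett.}, 97:170502, 2006.

\bibitem{batcher} K. Batcher. Sorting networks and their applications. In \emph{Proc. AFIPS Spring Joint Computer Conference}, 307--314, 1968.

\bibitem{beals} R. Beals. Quantum computation of Fourier transforms over symmetric groups. In \emph{Proc. 29th STOC}, 48--53, 1997.

\bibitem{distributed} R. Beals, S. Brierley, O. Gray, A. Harrow, S. Kutin, N. Linden, D. Shepherd, and M. Stather. Efficient distributed quantum computing. \emph{Proc. R. Soc. A}, 469:20120686, 2013.

\bibitem{bennett} C. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.}, 17:525--532, 1973.

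\bibitem{bccks} D. Berry, A. Childs, R. Cleve, R. Kothari, and R. Somma. Exponential improvement in precision for simulating sparse Hamiltonians. In \emph{Proc. 46th STOC}, 283--292, 2014.

\bibitem{bgo} C. Bruinsma, D. Grinko, and M. Ozols. Quantum Fourier transform for the symmetric group. arXiv:2608.28569, 2026.

\bibitem{toolbox} C. Bruinsma, P. Posta, J. Stokvis, D. Grinko, and M. Ozols. Quantum Fourier transform toolbox. arXiv:2608.28573, 2026.

\bibitem{burchardt} A. Burchardt, J. Fei, D. Grinko, M. Larocca, M. Ozols, S. Timmerman, and V. Visnevskyi. High-dimensional quantum Schur transforms. arXiv:2509.22640, 2025.

\bibitem{clausen} M. Clausen. Fast generalized Fourier transforms. \emph{Theoret. Comput. Sci.}, 67:55--63, 1989.

\bibitem{ek} D. Evans and Y. Kawahigashi. \emph{Quantum Symmetries on Operator Algebras}. Oxford University Press, 1998.

\bibitem{fomin} S. Fomin. Schensted algorithms for dual graded graphs. \emph{J. Algebraic Combin.}, 4:5--45, 1995.

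\bibitem{greengard} L. Greengard and V. Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.}, 73:325--348, 1987.

\bibitem{gr} L. Grover and T. Rudolph. Creating superpositions that correspond to efficiently integrable probability distributions. arXiv:quant-ph/0208112, 2002.

\bibitem{ks} Y. Kawano and H. Sekigawa. Quantum Fourier transform over symmetric groups---improved result. \emph{J. Symbolic Comput.}, 75:219--243, 2016.

\bibitem{kerov1} S. Kerov. Transition probabilities for continual Young diagrams and the Markov moment problem. \emph{Funct. Anal. Appl.}, 27:104--117, 1993.

\bibitem{kerov2} S. Kerov. Anisotropic Young diagrams and Jack symmetric functions. \emph{Funct. Anal. Appl.}, 34:41--51, 2000.

\bibitem{krovi} H. Krovi. An efficient high dimensional quantum Schur transform. \emph{Quantum}, 3:122, 2019.

\bibitem{lf} R. Ladner and M. Fischer. Parallel prefix computation. \emph{J. ACM}, 27:831--838, 1980.

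\bibitem{maslen} D. Maslen. The efficient computation of Fourier transforms on the symmetric group. \emph{Math. Comp.}, 67:1121--1147, 1998.

\bibitem{mrw} D. Maslen, D. Rockmore, and S. Wolff. The efficient computation of Fourier transforms on semisimple algebras. \emph{J. Fourier Anal. Appl.}, 24, 2018.

\bibitem{mrr} C. Moore, D. Rockmore, and A. Russell. Generic quantum Fourier transforms. \emph{ACM Trans. Algorithms}, 2:707--723, 2006.

\bibitem{nkl} Q. Nguyen, B. Kiani, and S. Lloyd. Block-encoding dense and full-rank kernels using hierarchical matrices: applications in quantum numerical linear algebra. \emph{Quantum}, 6:876, 2022.

\bibitem{ov} A. Okounkov and A. Vershik. A new approach to representation theory of symmetric groups. \emph{Selecta Math.}, 2:581--605, 1996.

\bibitem{rrz} J. Rajakumar, D. Rathore, and L. Zhou. An efficient quantum Fourier transform over the symmetric group. arXiv:2612.17325, 2026.

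\bibitem{shor} P. Shor. Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. \emph{SIAM J. Comput.}, 26:1484--1509, 1997.

\end{thebibliography}

\end{document}
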